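# A direct proof of the geodesic embedding theorem for arithmetic hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov, Reid and Slavich proved that an orientable arithmetic hyperbolic $n$-manifold of simplest type, or its universal mod 2 abelian cover when $n$ is odd, embeds totally geodesically in an orientable arithmetic hyperbolic $(n+1)$-manifold. We give an elementary proof, for both closed and cusped manifolds. The required lattice is obtained in one step, as a stabilizer in an explicit permutation action. No theorem about subgroup separability, cube complexes, Coxeter groups or profinite groups is used.

## 1. Introduction

Let $k\subset\mathbb R$ be a totally real number field with ring of integers $\mathcal O$. A quadratic form $f$ on $k^{n+1}$ is *admissible* if it has signature $(n,1)$ and is positive definite at every other embedding of $k$. We take $\mathbb H^n$ to be one sheet of the hyperboloid $f=-1$, and write $\mathrm{SO}^+(f,\mathbb R)$ for its group of orientation-preserving isometries.

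An orientable hyperbolic manifold is *arithmetic of simplest type*, defined over $k$, if it is $\mathbb H^n/\Gamma$ for a torsion-free $\Gamma<\mathrm{SO}^+(f,\mathbb R)$ commensurable with $\mathrm O(f,\mathcal O)$, where $f$ is admissible. Put $\Gamma^{(2)}=\langle\gamma^2:\gamma\in\Gamma\rangle$.

**Theorem** (Kolpakov–Reid–Slavich [KRS]). *Let $M=\mathbb H^n/\Gamma$, $n\ge2$, be an orientable arithmetic hyperbolic manifold of simplest type.*

1. *If $n$ is even, $M$ embeds as a totally geodesic submanifold of an orientable arithmetic hyperbolic $(n+1)$-manifold $W$.*
2. *If $n$ is odd, the same holds for $\mathbb H^n/\Gamma^{(2)}$.*

*If $M$ is not defined over $\mathbb Q$, then $W$ can be taken to be closed.*

### Previous proofs

It is easy to place $\Gamma$, or $\Gamma^{(2)}$, in an arithmetic lattice $\Lambda$ acting on $\mathbb H^{n+1}$. The difficulty is to find a finite-index subgroup of $\Lambda$ that is torsion-free and in which the stabilizer of $\mathbb H^n$ is exactly the given group. That group need not be a congruence subgroup.

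The proof in [KRS] rests on the theorem of Bergeron, Haglund and Wise [BHW] that geometrically finite subgroups of $\Lambda$ are separable. That theorem is proved by cubulating $\Lambda$, virtually embedding it in a right-angled Coxeter group, and separating quasiconvex subgroups there, with further work when there are cusps. To remove torsion, [KRS] proves that $\Gamma$ is cohomologically good, using [Hag, HW1, HW2], and deduces that its profinite completion is torsion-free. Scott's criterion then gives the embedding.

In the cocompact case, Alexandrov [A, Theorem 5.3] avoids goodness. He makes the virtual retraction of [BHW] equivariant and deduces torsion-freeness from the retraction. This is the simplest earlier route I know, but it still requires the theorem of [BHW] and the construction in its proof. The extension to non-arithmetic manifolds in [KRiS] uses both [KRS] and [BHW].

### What is new

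The contribution is a complete proof that depends only on the classical facts listed below. It also produces a retraction of $\pi_1W$ onto the fundamental group of the hypersurface.

The idea is to let a point moving in $\mathbb H^{n+1}$ be followed by a combinatorial "shadow" on $\mathbb H^n$. When the point crosses a hyperplane of a certain rational family, the shadow crosses a hyperplane congruent to it modulo $m$ if it is next to one, and otherwise stays put. A congruence between inner products makes the outcome independent of the path. The symmetry group of the resulting map is $\pi_1W$.

The ambient lattice is never cubulated or embedded in another group, and no separate step is needed to remove torsion or self-intersections. Cusps are handled by taking quotients of some copies of $\mathbb Z^d$.

Several ideas are borrowed, although everything needed from them is proved here.

- The graph in §3 is built from Sageev's consistent orientations [S1]. Lemma 3 is a version of the Helly-type property behind his cocompactness theorem [S2].
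- Colouring hyperplanes by their orbits under a deep subgroup comes from [BHW]. The congruence argument goes back to Millson [Mi].
- The involutions in §5 are a permutation form of M. Hall's completion of graphs [Hal] and of the canonical completion and retraction of Haglund and Wise [HW1].
- Deducing torsion-freeness from a retraction appears in [A].
- The description of the graph near a cusp is a special case of one due to Hruska and Wise [HrW].

### Classical facts used

See [Mo] for the first three and [R] for the last.

- **Borel–Harish-Chandra and the compactness criterion.** For admissible $f$, the group $\mathrm O(f,\mathcal O)$ is a finitely generated lattice in $\mathrm O(f,\mathbb R)$. It is cocompact if $k\ne\mathbb Q$.
- **Borel density.** For $n\geq 2$, the Zariski closure of a lattice in $\mathrm O(f,\mathbb R)$ contains $\mathrm{SO}(f)$.
- **Minkowski's lemma.** For $m\ge3$, the kernel of $\mathrm{GL}_r(\mathbb Z)\to\mathrm{GL}_r(\mathbb Z/m)$ is torsion-free.
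- **The structure of cusps** of finite-volume hyperbolic manifolds, recalled in §6.

## 2. The ambient lattice

We begin with a standard reduction. Choose a finite-index normal subgroup $\Gamma_0$ of $\Gamma$ contained in $\mathrm O(f,\mathcal O)$. By Borel density it acts irreducibly on $\mathbb C^{n+1}$, so by Burnside's theorem its $k$-span is the matrix algebra $M_{n+1}(k)$. Conjugation by $\gamma\in\Gamma$ is an automorphism of this $k$-algebra, hence is inner. Thus $\gamma=t\alpha$ with $t\in\mathbb R^\times$ and $\alpha\in\mathrm{GL}_{n+1}(k)$.

Since $\gamma$ preserves $f$ and has determinant $1$, both $t^2$ and $t^{n+1}$ lie in $k$. So $\gamma^2$ has entries in $k$, and so does $\gamma$ if $n$ is even. When $n$ is odd we replace $\Gamma$ by its finite-index subgroup $\Gamma^{(2)}$. It remains to embed $M=\mathbb H^n/\Gamma$ under the assumption
$$\Gamma<\mathrm{SO}^+(f,k).$$

The sum $L=\sum_{\gamma\in\Gamma}\gamma\,\mathcal O^{n+1}$ has finitely many distinct terms, so $L$ is a $\Gamma$-invariant $\mathcal O$-lattice. Multiply $f$ by a positive integer so that its bilinear form is $\mathcal O$-valued on $L$. Adjoin an orthogonal unit vector $e$, fixed by $\Gamma$. This gives an admissible form $g=f\oplus\langle1\rangle$, with bilinear form $\langle\cdot,\cdot\rangle$, and a lattice $L'=L\oplus\mathcal Oe$.

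Let $\Lambda$ be the stabilizer of $L'$ in $\mathrm{SO}^+(g,k)$. It is an arithmetic lattice containing $\Gamma$, and it is cocompact if $k\neq\mathbb Q$. We will take $W=\mathbb H^{n+1}/\Lambda_1$ for a torsion-free finite-index subgroup $\Lambda_1<\Lambda$. Any such $W$ is orientable and arithmetic, and is closed if $k\ne\mathbb Q$.

Write $X=\mathbb H^{n+1}$. A vector $a$ with $g(a)>0$ defines a hyperplane $a^\perp\subset X$, and $Y=e^\perp$ is our copy of $\mathbb H^n$. Two hyperplanes *cross* if they are distinct and meet. Recall that
$$a^\perp\text{ crosses }b^\perp\iff\langle a,b\rangle^2<g(a)g(b).\tag{1}$$
For $a\in L$, the hyperplane $a^\perp$ is orthogonal to $Y$. We also regard it as a hyperplane of $Y$, which does not affect crossing.

**Lemma 1.** *Let $S\subset\mathcal O$ be a finite set of positive numbers, and let $R=\{a\in L':g(a)\in S\}$. The hyperplanes $a^\perp$, $a\in R$, form a locally finite family. Moreover, $\langle a,b\rangle$ takes only finitely many values on pairs $a,b\in R$ whose hyperplanes meet.*

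*Proof.* For $x\in X$, the form $v\mapsto g(v)+2\langle v,x\rangle^2$ is positive definite and depends continuously on $x$. So the vectors $a\in R$ whose hyperplanes meet a given compact set are bounded. They are also bounded at the other embeddings of $k$, where $g$ is definite. As they lie in $L'$, they are finite in number.

If $a^\perp$ meets $b^\perp$, then $\langle a,b\rangle^2\le g(a)g(b)$. By Cauchy–Schwarz this also holds at the other embeddings. Only finitely many elements of $\mathcal O$ have all their conjugates within a given bound. ∎

**In §§3–5 we assume that $M$ is closed.** Section 6 supplies the additions needed for cusps.

## 3. Walls and states

Choose a compact set $K\subset Y$ with $\Gamma K=Y$, and a compact convex polytope $Q\subset Y$ containing $K$ in its interior. Since $k$ is dense in $\mathbb R$, we may assume that the sides of $Q$ have normal vectors $a_i\in L$. Let $S$ consist of $1$ and the numbers $g(a_i)$, and define $R$ as in Lemma 1. Note that $e\in R$.

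A *wall* is a hyperplane $a^\perp$ with $a\in R\cap L$. The set $\mathcal W$ of walls is $\Gamma$-invariant and locally finite. Every complete geodesic of $Y$ meets some $\gamma K$ and leaves $\gamma Q$. Therefore
$$\text{every complete geodesic of }Y\text{ crosses some wall transversally.}\tag{2}$$

A *state* is a choice, for every wall, of one of the two open half-spaces of $Y$ that it bounds, such that:

- any two chosen half-spaces meet;
- each point of $Y$ lies in all but finitely many chosen half-spaces.

For example, a point $y\in Y$ lying on no wall defines the state $\omega_y$ of half-spaces containing $y$.

A wall is *flippable* at a state if reversing the choice at that wall alone gives another state. Let $\Omega$ be the graph whose vertices are the states and whose edges are these flips. The group $\Gamma$ acts on $\Omega$.

**Lemma 2.** *$\Gamma$ acts freely on the states.*

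*Proof.* Suppose $\gamma\omega=\omega$, and let $y\in Y$. If $r$ half-spaces of $\omega$ miss $y$, then $r$ of them miss $\gamma^jy$. So at most $2r$ walls separate $y$ from $\gamma^jy$, for every $j$.

If $\gamma\ne1$, then $\gamma$ is loxodromic. By (2), its axis crosses a wall $A$, and hence all the walls $\gamma^iA$. Taking $y$ on the axis contradicts the bound. ∎

**Lemma 3.** *If $\omega,\omega'$ are equal or adjacent states, some point $y\in Y$ is at distance less than $2$ from every half-space in $\omega\cup\omega'$.*

We call $y$ a *centre* of the state or edge.

*Proof.* Write these half-spaces as $\{\langle\cdot,w\rangle>0\}$ with $f(w)=1$. Their closures meet pairwise. The distance from $y$ to such a half-space is $\operatorname{arsinh}\max(0,-\langle y,w\rangle)$, so it suffices to arrange $\langle y,w\rangle>-2$ for all $w$.

Fix $p\in Y$. If $\langle p,w\rangle\ge0$ for all $w$, take $y=p$. Otherwise let $v$ be one of these vectors for which $\langle p,v\rangle=-t<0$ is least. Let
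$$y=\frac{p+tv}{\sqrt{1+t^2}}$$
be the projection of $p$ to $v^\perp$.

If $\langle v,w\rangle\ge-1$, then $\langle y,w\rangle\ge-2t/\sqrt{1+t^2}>-2$.

If $\langle v,w\rangle<-1$, then $f(v+w)<0$, so $\langle\cdot,v+w\rangle$ has no zero on $Y$. It is nonnegative at a common point of the two closed half-spaces, so it is positive on all of $Y$. Hence $\langle y,w\rangle=\langle y,v+w\rangle>0$. ∎

A state with a centre within distance $r$ of a point $p$ must choose the side containing $p$ at every wall farther than $r+2$ from $p$. Only finitely many walls remain. Therefore
$$\text{only finitely many states and edges have a centre in a given compact set.}\tag{3}$$

Since $\Gamma K=Y$, there are finitely many $\Gamma$-orbits of states and of edges. By Lemma 2, each state then has finite degree.

Call two disjoint walls a *facing pair* if they are flippable at a common state. It follows that
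$$\text{there are finitely many }\Gamma\text{-orbits of facing pairs.}\tag{4}$$

## 4. Colours

Let $\Delta$ be the kernel of the action of $\Lambda$ on $L'/mL'$, where $m\ge3$. It is a normal subgroup of finite index, and it is torsion-free by Minkowski's lemma.

**Lemma 4.** *If $m$ is large enough, the following hold for all $\delta\in\Delta$.*

*(a) If $A$ is a wall or $A=Y$, then $\delta A$ does not cross $A$.*

*(b) If $B$ is a wall and $\delta B$ meets $Y$, then $\delta B$ is a wall.*

*(c) If $A,B$ is a facing pair, then $\delta B$ does not meet $A$.*

*Proof.* For $a,b\in R$ we have $\langle a,\delta b\rangle\equiv\langle a,b\rangle\pmod m$. If $a^\perp$ meets $(\delta b)^\perp$, the left side lies in the finite set given by Lemma 1. Suppose the right side also lies in a finite set fixed in advance. Then, for large $m$,
$$a^\perp\text{ meets }(\delta b)^\perp\ \Longrightarrow\ \langle a,\delta b\rangle=\langle a,b\rangle.\tag{5}$$

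For (a), take $b=a$, so that $\langle a,b\rangle\in S$, and apply (5) and (1).

For (b), take $a=e$. Then (5) gives $\langle e,\delta b\rangle=0$, so $\delta b\in R\cap L$.

For (c), by (4) and the normality of $\Delta$, it suffices to treat finitely many pairs $A=a^\perp$, $B=b^\perp$. By (5) and (1), $\delta B$ does not cross $A$. If $\delta B=A$, then $\delta b$ is one of the two vectors $\pm\sqrt{g(b)/g(a)}\,a$. Neither equals $b$, so for large $m$ neither lies in $b+mL'$. ∎

Fix such an $m$. The *colour* $[A]$ of a hyperplane $A\in\Delta\mathcal W$ is its $\Delta$-orbit. Two colours *cross* if they have representatives that cross. The group $\Gamma\Delta$ permutes the colours, and $\Delta$ fixes each of them. Give each edge of $\Omega$ the colour of the wall it flips. This colouring is $\Gamma$-equivariant.

**Lemma 5.** *The coloured graph $\Omega$ has the following properties.*

*(G1) $\Gamma$ acts freely on the vertices, with finitely many orbits.*

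*(G2) At each vertex there is at most one edge of each colour.*

*(G3) Two edges at a vertex with crossing colours $c,c'$ lie on a closed path with colours $c,c',c,c'$.*

*(G4) The map $y\mapsto\omega_y$, defined off the walls, is locally constant and $\Gamma$-equivariant. If $A$ is the only wall separating $y$ from $y'$, an edge of colour $[A]$ joins $\omega_y$ to $\omega_{y'}$.*

*Proof.* We proved (G1) in §3, and (G4) is immediate.

Let $A\neq B$ be walls flippable at the same state. They either cross or form a facing pair, so their colours differ by Lemma 4(a) or 4(c). This proves (G2).

If their colours cross, then $A$ and $B$ themselves cross, by Lemma 4(c). Flipping both then gives a state: the only new condition is that the two new half-spaces meet, and they do because their walls cross. This proves (G3). ∎

## 5. Construction of $W$

This section uses only Lemma 1, Lemma 4 and (G1)–(G4).

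For each colour $c$, let $s_c$ exchange the two ends of every edge of colour $c$ and fix all other vertices. By (G2), this is a well-defined permutation of the vertices with $s_c^2=1$. It satisfies $\gamma s_c\gamma^{-1}=s_{\gamma c}$ for $\gamma\in\Gamma$.

*If $c$ and $c'$ cross, then $s_c$ and $s_{c'}$ commute.* Indeed, by (G3) they preserve the set of vertices having edges of both colours, and they commute on that set. On its complement their supports are disjoint.

The arrangement $\Delta\mathcal W$ in $X$ is locally finite by Lemma 1. Let $X^\circ$ be its complement. A *shadow* is a locally constant map $\Phi$ from $X^\circ$ to the vertices of $\Omega$ such that
$$\Phi(x')=s_{[A]}\Phi(x)$$
whenever $A$ is the only member of $\Delta\mathcal W$ separating $x$ from $x'$.

By Lemma 4(b), the only members of $\Delta\mathcal W$ that meet $Y$ are the walls. In particular we can fix a point $o\in Y\cap X^\circ$.

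**Lemma 6.** *For each vertex $\omega$ there is a unique shadow with $\Phi(o)=\omega$.*

*Proof.* Join $o$ to $x$ by a generic path. Starting from $\omega$, apply $s_{[A]}$ each time the path crosses a hyperplane $A$. We must show that the result does not depend on the path.

Since $X$ is simply connected, any two such paths are related by a generic homotopy, which avoids all intersections of codimension at least three. The sequence of crossed hyperplanes changes in only two ways.

- A consecutive pair $A,A$ is inserted or deleted. This has no effect, because $s_{[A]}^2=1$.
- The path moves across an intersection of codimension two. This reverses a block $A_1,\dots,A_r$ consisting of the hyperplanes containing that intersection. These cross pairwise, so the permutations $s_{[A_i]}$ commute. ∎

Let $\Phi_0$ be the shadow with $\Phi_0(o)=\omega_o$. Using paths inside $Y$ and (G4), we get
$$\Phi_0(y)=\omega_y\qquad\text{for all }y\in Y\cap X^\circ.\tag{6}$$

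Now consider the group
$$P=\{(\lambda,\gamma)\in\Lambda\times\Gamma:\lambda\Delta=\gamma\Delta\}.$$
For $(\lambda,\gamma)\in P$, the elements $\lambda$ and $\gamma$ preserve $\Delta\mathcal W$ and permute the colours in the same way. Hence $P$ acts on the set of shadows by
$$(\lambda,\gamma)\cdot\Phi=\gamma\circ\Phi\circ\lambda^{-1}.$$
Let $P_0$ be the stabilizer of $\Phi_0$, and **let $\Lambda_1$ be the projection of $P_0$ to $\Lambda$.**

**Finite index.** The projection $P\to\Lambda$ has image $\Gamma\Delta$ and kernel $J=1\times(\Gamma\cap\Delta)$. By Lemma 6 and (G1), $J$ acts on the shadows freely and with finitely many orbits. So $P_0\cap J=1$, and $P_0J$ has finite index in $P$. Thus $P_0\to\Lambda_1$ is an isomorphism, and $\Lambda_1$ has finite index in $\Lambda$.

**Retraction.** The second projection now defines a homomorphism $\rho:\Lambda_1\to\Gamma$ with $\ker\rho\subset\Delta$. For $\gamma\in\Gamma$, the shadows $\gamma\circ\Phi_0\circ\gamma^{-1}$ and $\Phi_0$ agree at $o$ by (6), so they are equal. Hence $\Gamma\subset\Lambda_1$, and $\rho$ is the identity on $\Gamma$.

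**No torsion.** The kernel and the image of $\rho$ are both torsion-free, so $\Lambda_1$ is torsion-free. Put $W=X/\Lambda_1$.

**Embedding.** Since $\Lambda_1\subset\Delta\Gamma$, Lemma 4(a) shows that distinct $\Lambda_1$-translates of $Y$ are disjoint. They form a locally finite family by Lemma 1. So $Y/\Gamma_1$ is a properly embedded totally geodesic hypersurface of $W$, where $\Gamma_1$ is the stabilizer of $Y$ in $\Lambda_1$.

The covering $M\to Y/\Gamma_1$ is finite because $M$ has finite volume. Since
$$\Gamma_1=(\Gamma_1\cap\ker\rho)\rtimes\Gamma,$$
the torsion-free group $\Gamma_1\cap\ker\rho$ is finite, hence trivial. Thus $\Gamma_1=\Gamma$, and $M$ embeds in $W$.

This proves the theorem for closed $M$, including its last sentence.

## 6. Cusps

Now let $M$ be non-compact. Compactness was used for (2), Lemma 2, (4), and the finiteness in (G1). We recover the first three, and then obtain (G1) by passing to a quotient of $\Omega$. Lemma 3 and (3) hold unchanged.

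We use the following standard facts.

- There are finitely many $\Gamma$-orbits of *cusps*, that is, of parabolic fixed points $u\in\partial Y$. Every nontrivial element of $\Gamma$ is loxodromic or fixes a cusp.
- In the upper half-space model with $u=\infty$, the translations in the stabilizer $\Gamma_u$ form a lattice $T_u\subset\mathbb R^{n-1}$, of finite index in $\Gamma_u$.
- There is a $\Gamma$-invariant family of disjoint open horoballs, one at each cusp. The action on their complement is cocompact, and remains so if they are shrunk equivariantly.

For $1\ne\tau\in T_u$, the image of $(\tau-1)^2$ is the isotropic line representing $u$. So we may represent $u$ by a vector of $L$. In particular $f$ is isotropic over $k$, which forces $k=\mathbb Q$.

### Walls

Choose the compact set $K$ so that $\Gamma K$ is the complement of the horoballs, and choose $Q$ and $S$ as before. Every complete geodesic meets $\Gamma K$, so (2) holds.

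For one cusp $u$ in each orbit, choose a basis of the subspace of $\mathbb Q^{n+1}$ orthogonal to $u$, consisting of vectors $a\in L$ with $f(a)>0$. Add these numbers $f(a)$ to $S$. The walls are now fixed.

With $u=\infty$, the walls through $u$ are vertical, and their Euclidean normals span $\mathbb R^{n-1}$. So for $1\neq\tau\in T_u$, the number of walls separating $y$ from $\tau^jy$ is unbounded. Every parabolic element has such a $\tau$ as a power. Hence the proof of Lemma 2 applies to parabolic elements too, and $\Gamma$ acts freely on the states.

### Grids

Keep $u=\infty$. A non-vertical wall $a^\perp$ is a hemisphere, with radius proportional to $\sqrt{f(a)}/|\langle a,u\rangle|$. These radii are bounded, because $\langle a,u\rangle$ is a nonzero integer.

The vertical walls form finitely many $T_u$-orbits, by local finiteness. So they fall into finitely many parallel families, say $d=d(u)$. Each family cuts $Y$ into a periodic sequence of slabs, which we number consecutively by $\mathbb Z$.

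Let $F_u$ be the set of states that choose the outside of every hemisphere. These outsides meet one another and every vertical half-space. Each point lies in all but finitely many of them, by local finiteness and the bound on the radii. Non-parallel vertical half-spaces also always meet. A state in $F_u$ is therefore exactly a choice of one slab from each family. Thus
$$F_u=\mathbb Z^d,$$
with its usual edges. We call $F_u$ a *grid*.

Different grids are disjoint. Indeed, by (2) some wall separates any two cusps $u\ne u'$, and the states of $F_u$ and $F_{u'}$ choose opposite sides of it.

Shrink the horoballs so that the one at $u$ is at distance at least $2$ from all walls not passing through $u$. A state or edge with a centre in that horoball lies in $F_u$. By (3), the states and edges that lie in no grid form finitely many $\Gamma$-orbits. Since the action is free, every state has finite degree.

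Call a state of $F_u$ a *gate* if it has an edge leaving $F_u$. There are finitely many $\Gamma$-orbits of gates. As the grids are disjoint, the gates of $F_u$ form finitely many $\Gamma_u$-orbits, and hence finitely many $T_u$-orbits.

The gates and the states outside the grids contribute finitely many orbits of facing pairs. At any other state, a facing pair consists of the two sides of a slab, and there are finitely many orbits of slabs. This proves (4).

We may therefore fix $m$ as in Lemma 4. The proofs of (G2)–(G4) apply unchanged.

### Rolling up the grids

The group $T_u$ acts on $F_u=\mathbb Z^d$ by translations. Let $E_u\subset\mathbb R^d$ be the span of their translation vectors. For an integer $N\ge2$, consider the group of translations of $F_u$ given by
$$D_u=N\,(\mathbb Z^d\cap E_u^\perp),$$
where $\perp$ now refers to the standard inner product on $\mathbb R^d$. Each $\gamma\in\Gamma$ induces a Euclidean isometry $F_u\to F_{\gamma u}$ that conjugates $T_u$ to $T_{\gamma u}$. It therefore conjugates $D_u$ to $D_{\gamma u}$.

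Choose $N$ so that the following hold. One $N$ serves for all $u$, since there are finitely many orbits of cusps.

1. *$D_u$ preserves the colours of the edges of $F_u$.* The colours in each parallel family are periodic, because $T_u\cap\Delta$ has finite index in $T_u$. Take $N$ divisible by all the periods.
2. *Each $D_u$-orbit contains at most one gate.* The gates form finitely many $T_u$-orbits, so their orthogonal projection to $E_u^\perp$ is a finite set. Take $N$ larger than its diameter.

Form a graph $\overline\Omega$ by identifying each $D_u$-orbit in each grid to a single vertex. Join two classes by an edge of colour $c$ if some of their representatives are so joined. The group $\Gamma$ acts on $\overline\Omega$, and the colouring is equivariant. We check (G1)–(G4) for $\overline\Omega$.

**(G1).** The subspace $E_u$ is rational, so $T_u$ and $D_u$ together generate a finite-index subgroup of $\mathbb Z^d$. Hence $\overline\Omega$ has finitely many $\Gamma$-orbits of vertices.

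The action on vertices outside the grids is still free. Suppose $\gamma\neq1$ fixes a vertex of $F_u/D_u$. Then $\gamma\in\Gamma_u$, so some nontrivial power of $\gamma$ lies in $T_u$. Its translation vector lies in $E_u\cap D_u=0$, contradicting freeness on $\Omega$.

**(G2) and (G3).** Represent each class by its gate if it has one, and by any member otherwise. The other members are not gates, so all their edges lie in the grid. These edges are $D_u$-translates of edges at the representative, with the same colours. Thus every edge at the class is the image of an edge at the representative. Both properties now follow from the corresponding properties of $\Omega$.

**(G4).** Compose $y\mapsto\omega_y$ with the quotient map.

Section 5 now applies word for word with $\overline\Omega$ in place of $\Omega$. This completes the proof of the theorem. ∎
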